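\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=34mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Tr}{Tr}

\title[Layer potentials on extension domains]{Layer potentials on extension domains from a two-by-two system}
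\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main results of Claret, Hinz, Rozanova-Pierrat and Teplyaev on two-sided Sobolev extension domains: well-posedness of the transmission problem, the jump and Calder\'on relations, and the contraction and spectral properties of the Neumann-Poincar\'e operator. In terms of the two boundary traces, the transmission problem is a two-by-two linear system with commuting entries and determinant one. Its solution gives the identities, and one application of the extension operators gives the estimates. The argument covers $-\Delta+1$ and $-\Delta$ at once. It also shows that the spectrum is real and that the optimal extension constants determine its extreme points.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} extension domains; fractal boundaries; transmission problems; layer potentials; Neumann-Poincar\'e operator; Calder\'on projector.

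\noindent\textbf{2020 MSC:} 31B10; 35J25; 46E35.

\tableofcontents

\section{Introduction}

The goal of this note is to derive the variational theory of layer potentials on two-sided extension domains from one inequality and one linear system. Such domains include quasidisks \cite{Jones}. Their boundaries need not be rectifiable, and no boundary measure is involved.

On Lipschitz boundaries, layer potentials are integral operators whose mapping and jump properties were established in \cite{Verchota,Costabel88}. Steinbach and Wendland \cite{SW} proved that $\pm\frac12I+\Kc$ are contractions in an energy norm, where $\Kc$ is the Neumann-Poincar\'e operator. Barton \cite{Barton} constructed layer potentials in an abstract Hilbert space setting, without fundamental solutions.

The theory for two-sided extension domains is due to Claret, Hinz, Rozanova-Pierrat and Teplyaev \cite{CHRT}; see \cite{CRT,Claret} for later developments. Their main result is spread over several statements, for $-\Delta+1$ and for $-\Delta$. We prove all of the following, under the same hypotheses.
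\begin{center}
\begin{tabular}{lll}
 & in \cite{CHRT} (arXiv numbering) & here\\ \hline
well-posedness & Corollaries 4.18, 4.19 & Theorem \ref{T:trans}, Proposition \ref{P:weak}\\
jump relations & Theorems 6.1, 6.2 & Theorem \ref{T:jump}\\
Calder\'on relations & Theorems 6.5, 6.7 & Theorem \ref{T:cald}\\
contraction & Theorems 6.10, 6.12 & Theorem \ref{T:spec}\\
spectrum & Theorems 6.13, 6.14 & Theorem \ref{T:spec}
\end{tabular}
\end{center}
The proof in \cite{CHRT} solves the one-sided Dirichlet and Neumann problems, splits the harmonic functions orthogonally, and constructs the two potentials separately. Then come a duality argument for the jump relations, a uniqueness argument for the projectors, the quadratic inequality of \cite{SW} for the contraction, and a perturbation argument for the spectrum.

We use instead the operator $T$ on the trace space that represents the interior energy relative to the total energy. If $a$ and $b$ are the unknown interior and exterior traces, the transmission conditions read
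\[
a-b=f,\qquad Ta+(I-T)b=\varphi .
\]
The determinant is $(I-T)+T=I$. Hence no operator has to be inverted, and every boundary operator is a polynomial of degree at most two in $T$. The extension property says that $T$ stays away from $0$ and $I$.

The ingredients have a long history. The quotient of interior and exterior energies goes back to Poincar\'e \cite{Poincare}. Khavinson, Putinar and Shapiro \cite{KPS} interpreted it in terms of the Neumann-Poincar\'e operator, and a version of $T$ is called the Poincar\'e variational operator in \cite{BDT}. A recent use of this energy picture, for boundaries that are Lipschitz off a set of zero capacity, is \cite{Jung}. It is classical that the inverse of the single layer operator is the sum of the two Poincar\'e-Steklov operators. Pechstein \cite{Pechstein} bounded the contraction constant by means of extension operators.

The closest argument, and the shortest earlier one we know for the contraction property, is that of Costabel \cite{Costabel07}, who splits the energy of a single layer potential into two positive forms. It concerns Lipschitz boundaries, and takes the potentials, their mapping properties and the jump relations as given. Our contribution is to reverse the order: $T$ is defined before any potential, and these prerequisites are read off from the system above, together with the remaining statements.

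Section \ref{S:traces} introduces the traces and $T$. Section \ref{S:trans} solves the transmission problem, and Section \ref{S:NP} treats the boundary operators. In Section \ref{S:imaging} we recover the representation formula used for imaging in \cite{CHRT}; we do not revisit the kernel formulas or the identification theorems of that paper. Appendix \ref{S:app} verifies the properties of traces from textbook facts on Sobolev functions. No result of the papers just discussed is used in the proofs.

\section{Traces on admissible domains}\label{S:traces}

\subsection{Admissible domains}

Fix $k\in\{0,1\}$. For a domain $U\subset\R^n$ let $H(U):=H^1(U)$ if $k=1$. If $k=0$, let $H(U):=\dot H^1(U)$, the space of $u\in L^2_{\mathrm{loc}}(U)$ with square integrable gradient, modulo constants. Both are real Hilbert spaces with
\[
\langle u,v\rangle_{H(U)}=\int_U\nabla u\cdot\nabla v\dx+k\int_Uuv\dx .
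\]

Put $\Omega_i:=\Omega$ and $\Omega_e:=\R^n\setminus\overline\Omega$; the index $j$ always ranges over $\{i,e\}$. Following \cite{CHRT}, we say that $\Omega$ is \emph{two-sided admissible} if
\begin{itemize}
\item $\Omega_i$ and $\Omega_e$ are nonempty connected open sets with the same boundary $\bd$, which is a Lebesgue null set,
\item there are bounded linear extension operators $E_j:H(\Omega_j)\to H(\R^n)$,
\item $\Omega$ is bounded in case $k=0$.
\end{itemize}
This is assumed throughout. We set $N_j:=\|E_j\|$ and $\Hc:=H(\Omega_i)\oplus H(\Omega_e)$. Restriction embeds $H(\R^n)$ isometrically in $\Hc$.

We write $\widetilde w$ for a quasi continuous representative of $w$. This notion and ``quasi everywhere'' (q.e.) refer to the $H^1(\R^n)$-capacity. The trace space $\B=\B(\bd)$ consists of the restrictions $\widetilde w|_{\bd}$ with $w\in H(\R^n)$, modulo equality q.e.\ and, if $k=0$, modulo constants. For $u\in H(\Omega_j)$ put
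\[
\Tr_ju:=\widetilde w|_{\bd},\qquad\text{where $w\in H(\R^n)$ is any extension of $u$.}
\]
For $u=(u_i,u_e)\in\Hc$ we write $\Tr_ju:=\Tr_ju_j$ and $\jump{\Tr u}:=\Tr_iu-\Tr_eu$. When the two traces agree, we drop the index.

\begin{lemma}\label{L:trace}
Let $\Omega$ be two-sided admissible.
\begin{enumerate}[(i)]
\item $\Tr_j:H(\Omega_j)\to\B$ is a well-defined linear surjection with closed kernel.
\item An element $u$ of $\Hc$ lies in $H(\R^n)$ if and only if $\jump{\Tr u}=0$. Moreover, $\B\neq\{0\}$.
\item $C_c^\infty(\Omega_j)$ is contained in $\ker\Tr_j$. It is dense there, except possibly when $k=0$, $j=e$ and $n\geq3$.
\end{enumerate}
\end{lemma}

Facts of this kind are well known, see in particular \cite{Biegert}; Appendix \ref{S:app} contains a proof. The identities and estimates of Sections \ref{S:trans} and \ref{S:NP} rest on (i) alone. The other parts serve to compare formulations, to prove optimality, and in Section \ref{S:imaging}.

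\subsection{The energy quotient}

Let $V_j$ be the orthogonal complement of $\ker\Tr_j$ in $H(\Omega_j)$, and let $V:=V_i\oplus V_e$. The elements of $V$ solve $(-\Delta+k)u=0$ off $\bd$. The trace maps $V_j$ bijectively onto $\B$; call its inverse $P_j$. For $f,h\in\B$ set
\[
\langle f,h\rangle_j:=\langle P_jf,P_jh\rangle_{H(\Omega_j)},\qquad
\langle f,h\rangle_\B:=\langle f,h\rangle_i+\langle f,h\rangle_e .
\]
Since $P_j\Tr_j$ is the orthogonal projection onto $V_j$, we have
\begin{equation}\label{E:proj}
\langle P_jf,v\rangle_{H(\Omega_j)}=\langle f,\Tr_jv\rangle_j
\quad\text{and}\quad
\|\Tr_jv\|_j\leq\|v\|_{H(\Omega_j)},\qquad v\in H(\Omega_j).
\end{equation}
Thus $\|f\|_j^2$ is the least energy of a function on $\Omega_j$ with trace $f$, and $\|\cdot\|_\B$ is the norm used for transmission problems in \cite{CHRT}.

\begin{lemma}\label{L:T}
$\B$ is a Hilbert space, and the self-adjoint operator $T$ on $\B$ defined by $\langle Tf,h\rangle_\B=\langle f,h\rangle_i$ satisfies
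\begin{equation}\label{E:T}
N_i^{-2}I\leq T\leq(1-N_e^{-2})I .
\end{equation}
\end{lemma}

\begin{proof}
Both traces of $w:=E_jP_jf$ equal $f$. By \eqref{E:proj},
\[
\|f\|_j^2\leq\|f\|_\B^2\leq\|w\|_{H(\Omega_i)}^2+\|w\|_{H(\Omega_e)}^2=\|w\|_{H(\R^n)}^2\leq N_j^2\|f\|_j^2 .
\]
So $\B$ is complete, because $V_j$ is. As $T$ represents $\langle\cdot,\cdot\rangle_i$ and $I-T$ represents $\langle\cdot,\cdot\rangle_e$, the cases $j=i$ and $j=e$ give the two halves of \eqref{E:T}.
\end{proof}

\subsection{Normal derivatives}

Let $\B'$ be the dual of $\B$, with pairing $\langle\cdot,\cdot\rangle$, and let $\iota:\B\to\B'$ be the Riesz isometry. The weak normal derivatives $\partial_{\nu,i}u,\partial_{\nu,e}u\in\B'$ of a solution $u\in\Hc$ of $(-\Delta+k)u=0$ are defined by Green's formula
\begin{equation}\label{E:green}
\langle u,v\rangle_\Hc=\langle\partial_{\nu,i}u,\Tr_iv\rangle-\langle\partial_{\nu,e}u,\Tr_ev\rangle,\qquad v\in\Hc .
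\end{equation}
They exist precisely when $u\in V$. Necessity is seen by testing with $v$ whose traces vanish. Conversely, for $u=(P_ia,P_eb)$, formula \eqref{E:proj} gives
\begin{equation}\label{E:normal}
\partial_{\nu,i}u=\iota Ta,\qquad\partial_{\nu,e}u=-\iota(I-T)b .
\end{equation}
We write $\jump{\partial_\nu u}:=\partial_{\nu,i}u-\partial_{\nu,e}u$, and $\partial_\nu u$ for the common value if this jump is zero.

\begin{remark}
By Lemma \ref{L:trace} (iii), $V$ is the space of all solutions in $\Hc$, unless $k=0$ and $n\geq3$. The exception is real. For the unit ball, $\min(1,|x|^{2-n})$ is harmonic off the sphere and has positive energy, but its traces are zero in $\B$. It therefore has no exterior normal derivative in $\B'$. For this reason, statements in \cite{CHRT} about all harmonic functions of finite energy, such as Theorem 2.14 and Corollary 4.16 there, have to be read with the spaces $V_j$ and $V$. The weak solutions and the operators of \cite{CHRT} are unaffected, by Proposition \ref{P:weak} below.
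\end{remark}

\section{Transmission problems on admissible domains}\label{S:trans}

\subsection{Well-posedness and layer potentials}

Given $f\in\B$ and $g\in\B'$, we look for $u\in\Hc$ with
\begin{equation}\label{E:trans}
(-\Delta+k)u=0\ \text{ in }\R^n\setminus\bd,\qquad\jump{\Tr u}=f,\qquad\jump{\partial_\nu u}=g .
\end{equation}

\begin{theorem}\label{T:trans}
Let $\Omega$ be two-sided admissible, $f\in\B$, $g\in\B'$ and $\varphi:=\iota^{-1}g$. Then \eqref{E:trans} has exactly one solution, namely $u=(P_ia,P_eb)$ with
\begin{equation}\label{E:sol}
a=\varphi+(I-T)f,\qquad b=\varphi-Tf .
\end{equation}
It satisfies
\begin{equation}\label{E:energy}
\|u\|_\Hc^2=\|g\|_{\B'}^2+\langle T(I-T)f,f\rangle_\B\leq\|g\|_{\B'}^2+\tfrac14\|f\|_\B^2 .
\end{equation}
\end{theorem}

\begin{proof}
A solution has normal derivatives, so it is of the form $(P_ia,P_eb)$. By \eqref{E:normal}, such a function solves \eqref{E:trans} if and only if
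\[
a-b=f,\qquad Ta+(I-T)b=\varphi .
\]
Substituting $a=b+f$ turns the second equation into $b+Tf=\varphi$. This proves existence, uniqueness and \eqref{E:sol}.

Now insert \eqref{E:sol} into $\|u\|_\Hc^2=\langle Ta,a\rangle_\B+\langle(I-T)b,b\rangle_\B$. The mixed terms $\pm2\langle T(I-T)f,\varphi\rangle_\B$ cancel, and $T(I-T)^2+T^2(I-T)=T(I-T)$. This gives the equality in \eqref{E:energy}. The inequality follows from $T(I-T)=\frac14I-(T-\frac12I)^2$.
\end{proof}

The \emph{single layer potential} $\Sc g$ is the solution with data $(0,g)$, and the \emph{double layer potential} $\Dc f$ is the solution with data $(-f,0)$. Thus \eqref{E:trans} is solved by $u=\Sc g-\Dc f$, where
\begin{equation}\label{E:SD}
\Sc g=(P_i\iota^{-1}g,\;P_e\iota^{-1}g),\qquad\Dc f=(P_i(T-I)f,\;P_eTf).
\end{equation}
Let $V_\Sc$ and $V_\Dc$ be the subspaces of $V$ given by $\jump{\Tr u}=0$ and by $\jump{\partial_\nu u}=0$, respectively.

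\begin{corollary}\label{C:bij}
The maps $\Sc:\B'\to V_\Sc$ and $\Dc:\B\to V_\Dc$ are bounded bijections, with inverses $\jump{\partial_\nu\,\cdot\,}$ and $-\jump{\Tr\,\cdot\,}$. The sum $V=V_\Sc\oplus V_\Dc$ is orthogonal.
\end{corollary}

\begin{proof}
By Theorem \ref{T:trans}, taking jumps is a bijection from $V$ onto $\B\times\B'$, and \eqref{E:energy} says that $\|\Sc g-\Dc f\|_\Hc^2=\|\Sc g\|_\Hc^2+\|\Dc f\|_\Hc^2$.
\end{proof}

\subsection{Weak formulations}

The next statement shows that these are the solutions, and hence the potentials, of \cite{CHRT}.

\begin{proposition}\label{P:weak}
The solution $u$ of \eqref{E:trans} satisfies
\begin{equation}\label{E:weak}
\langle u,v\rangle_\Hc=\langle g,\Tr v\rangle,\qquad v\in H(\R^n).
\end{equation}
It is the only element of $\Hc$ that satisfies \eqref{E:weak} and one of the conditions
\begin{enumerate}[(a)]
\item $\jump{\Tr u}=f$,
\item $\langle u,v\rangle_\Hc=\langle\partial_\nu v,f\rangle$ for all $v\in V_\Dc$.
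\end{enumerate}
\end{proposition}

\begin{proof}
Both \eqref{E:weak} and (b) are cases of \eqref{E:green}, the latter with $u$ and $v$ exchanged. By Lemma \ref{L:trace} (ii) we have $H(\R^n)=V^\perp\oplus V_\Sc$, so $\Hc=H(\R^n)\oplus V_\Dc$. The difference of two solutions of \eqref{E:weak} is orthogonal to $H(\R^n)$. Under (a) it also lies in $H(\R^n)$, and under (b) it is also orthogonal to $V_\Dc$. In both cases it is zero.
\end{proof}

Weak solutions are defined in \cite{CHRT} by \eqref{E:weak} and (b). In part, \eqref{E:weak} is required there only for $v\in C_c^\infty(\R^n\setminus\bd)$ and for those $v$ without trace jump that solve the equation off $\bd$. This is equivalent, since the second class is the orthogonal complement of the first in $H(\R^n)$.

\section{Neumann-Poincar\'e operators on admissible domains}\label{S:NP}

\subsection{Jump relations and Calder\'on projectors}

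The Neumann-Poincar\'e operator, the boundary single layer operator and the hypersingular operator are
\[
\Kc:=\tfrac12(\Tr_i+\Tr_e)\Dc,\qquad\Vc:=\Tr\Sc,\qquad\Wc:=-\partial_\nu\Dc .
\]
Let $\Kc^*:\B'\to\B'$ be the dual of $\Kc$. From \eqref{E:SD}, \eqref{E:normal} and the self-adjointness of $T$ we read off
\begin{equation}\label{E:ops}
\boxed{\ \Kc=T-\tfrac12I,\qquad\Kc^*=\iota\Kc\iota^{-1},\qquad\Vc=\iota^{-1},\qquad\Wc=\iota\big(\tfrac14I-\Kc^2\big).\ }
\end{equation}

\begin{theorem}\label{T:jump}
Let $\Omega$ be two-sided admissible. Then
\begin{enumerate}[(i)]
\item $\Tr_i\Dc=-\frac12I+\Kc$ and $\Tr_e\Dc=\frac12I+\Kc$,
\item $\partial_{\nu,i}\Sc=\frac12I+\Kc^*$ and $\partial_{\nu,e}\Sc=-\frac12I+\Kc^*$, so that $\Kc^*=\frac12(\partial_{\nu,i}+\partial_{\nu,e})\Sc$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{E:SD} and \eqref{E:normal}, the four left-hand sides are $T-I$, $T$, $\iota T\iota^{-1}$ and $\iota(T-I)\iota^{-1}$. Compare with \eqref{E:ops}.
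\end{proof}

On $\B\times\B'$ consider
\[
\Mc:=\begin{pmatrix}-\Kc&\Vc\\ \Wc&\Kc^*\end{pmatrix},\qquad\Cc_i:=\tfrac12I+\Mc,\qquad\Cc_e:=\tfrac12I-\Mc .
\]
By Theorem \ref{T:jump}, $\Cc_i$ sends $(f,g)$ to the interior Cauchy data $(\Tr_iu,\partial_{\nu,i}u)$ of $u=\Sc g-\Dc f$.

\begin{theorem}\label{T:cald}
Let $\Omega$ be two-sided admissible. Then $\Cc_i$ and $\Cc_e$ are bounded projectors with sum $I$, and $\Mc^2=\frac14I$. Equivalently,
\[
\Kc\Vc=\Vc\Kc^*,\qquad\Wc\Kc=\Kc^*\Wc,\qquad\Kc^2+\Vc\Wc=\tfrac14I,\qquad(\Kc^*)^2+\Wc\Vc=\tfrac14I .
\]
\end{theorem}

\begin{proof}
Identify $\B'$ with $\B$ through $\iota$. Then \eqref{E:ops} gives
\[
\Mc^2=\begin{pmatrix}-\Kc&I\\ \frac14I-\Kc^2&\Kc\end{pmatrix}^2=\tfrac14I ,
\]
and therefore $(\frac12I\pm\Mc)^2=\frac12I\pm\Mc$.
\end{proof}

\subsection{Isometries, contraction and spectrum}

By \eqref{E:ops} and \eqref{E:energy},
\begin{equation}\label{E:norms}
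\begin{gathered}
\langle g,\Vc g\rangle=\|g\|_{\B'}^2=\|\Sc g\|_\Hc^2,\qquad\langle\Vc^{-1}f,f\rangle=\|f\|_\B^2,\\
\langle\Wc f,f\rangle=\tfrac14\|f\|_\B^2-\|\Kc f\|_\B^2=\|\Dc f\|_\Hc^2 .
\end{gathered}
\end{equation}
So the norm induced by $\Vc^{-1}$, in which the contraction property is stated in \cite{SW,CHRT}, is just $\|\cdot\|_\B$. Below, $N:=\max(N_i,N_e)$, and spectra are those of the complexified operators.

\begin{theorem}\label{T:spec}
Let $\Omega$ be two-sided admissible.
\begin{enumerate}[(i)]
\item $\Kc$ and $\Kc^*$ are self-adjoint on $\B$ and $\B'$, we have $\|\Kc\|\leq\frac12-N^{-2}$, and
\[
\sigma(\Kc)=\sigma(\Kc^*)\subset\big[-\tfrac12+N_i^{-2},\ \tfrac12-N_e^{-2}\big].
\]
Hence $\lambda I+\Kc$ and $\lambda I+\Kc^*$ are isomorphisms for all $\lambda\in\C\setminus(-\frac12,\frac12)$, in particular whenever $|\lambda-\frac12|\geq1$ or $|\lambda+\frac12|\geq1$.
\item $\Wc$ is an isomorphism, and $\langle\Wc f,f\rangle\geq\beta^{-1}\|f\|_\B^2$, $f\in\B$, for some $\beta>0$.
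\item With $c:=\frac12+\|\Kc\|\leq1-N^{-2}$ we have
\begin{equation}\label{E:contr}
(1-c)\|f\|_\B\leq\big\|(\pm\tfrac12I+\Kc)f\big\|_\B\leq c\|f\|_\B,\qquad f\in\B .
\end{equation}
The same holds with $c=\frac12+\sqrt{\frac14-\frac1{\alpha\beta}}$, for any $\alpha\geq1$ and any $\beta$ as in (ii) with $\alpha\beta>4$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{E:ops} and \eqref{E:T}, $\Kc$ is self-adjoint, is unitarily equivalent to $\Kc^*$, and satisfies
\[
(-\tfrac12+N_i^{-2})I\leq\Kc\leq(\tfrac12-N_e^{-2})I .
\]
This gives (i). Since $\|\Kc\|<\frac12$, part (ii) follows from \eqref{E:ops} and \eqref{E:norms}. Estimate \eqref{E:contr} is the triangle inequality. Finally, for $\beta$ as in (ii), \eqref{E:norms} gives $\|\Kc\|^2\leq\frac14-\frac1\beta\leq\frac14-\frac1{\alpha\beta}$, and \eqref{E:contr} remains true when $c$ is increased.
\end{proof}

The last constant is the one in \cite[Theorem 6.10]{CHRT}. There $\alpha$ is a two-sided equivalence constant between $\langle\Vc^{-1}f,f\rangle$ and $\|f\|_\B^2$, so that $\alpha\geq1$.

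The interval in (i) cannot be improved. For other spectral bounds on extension constants, in the Lipschitz case, see \cite{Lotoreichik}.

\begin{corollary}
Extension operators $E_i$ and $E_e$ of least norm exist, and for these
\[
\min\sigma(\Kc)=-\tfrac12+N_i^{-2},\qquad\max\sigma(\Kc)=\tfrac12-N_e^{-2}.
\]
\end{corollary}

\begin{proof}
Let $t:=\min\sigma(T)\in(0,1)$, so that $\|f\|_e^2\leq(t^{-1}-1)\|f\|_i^2$. By Lemma \ref{L:trace} (ii), $Eu:=(u,P_e\Tr_iu)$ is an extension operator for $\Omega_i$, and by \eqref{E:proj},
\[
\|Eu\|_{H(\R^n)}^2=\|u\|_{H(\Omega_i)}^2+\|\Tr_iu\|_e^2\leq t^{-1}\|u\|_{H(\Omega_i)}^2 .
\]
By \eqref{E:T}, every extension operator has squared norm at least $t^{-1}$. For $\Omega_e$ use $I-T$ in place of $T$.
\end{proof}

\section{An application to imaging}\label{S:imaging}

We deduce the representation formula \cite[Theorem 7.2]{CHRT}, which goes back to Kang and Seo \cite{KS}. Let $k=0$, let $\Omega$ and $D$ be two-sided admissible with $\overline D\subset\Omega$, and let $0<\kappa\neq1$. A subscript $D$ marks the operators associated with $D$. Given $g\in\B'$, the Riesz representation theorem provides a unique $u\in\dot H^1(\Omega)$ with
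\begin{equation}\label{E:cond}
\int_\Omega\nabla u\cdot\nabla v\dx+(\kappa-1)\int_D\nabla u\cdot\nabla v\dx=\langle g,\Tr_iv\rangle,\qquad v\in\dot H^1(\Omega).
\end{equation}
Put $f:=\Tr_iu$ and $h:=\Sc g-\Dc f$.

\begin{theorem}
Modulo constants, $h-\Sc_D\psi$ equals $u$ on $\Omega$ and zero on $\Omega_e$, where $\psi\in\B'(\partial D)$ is the unique solution of
\begin{equation}\label{E:psi}
\Big(\frac{\kappa+1}{2(\kappa-1)}I+\Kc_D^*\Big)\psi=\partial_{\nu,i}h|_{\partial D}.
\end{equation}
This is the only way to write $u$ as the sum of a function harmonic in $\Omega$ and a single layer potential on $\partial D$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:trace} (ii), an element of $\dot H^1(D)$ with zero trace extends by a constant to $\R^n$. Testing \eqref{E:cond} with such functions shows that $u|_D$ has a normal derivative on $\partial D$. Define $\psi:=(\kappa-1)\partial_{\nu,i}u|_{\partial D}$. By \eqref{E:weak} and \eqref{E:green} for $D$,
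\[
\int_{\R^n}\nabla\Sc_D\psi\cdot\nabla v\dx=(\kappa-1)\int_D\nabla u\cdot\nabla v\dx,\qquad v\in\dot H^1(\R^n).
\]
So, by \eqref{E:cond}, the function $(u,0)+\Sc_D\psi$ satisfies \eqref{E:weak}. Its trace jump across $\bd$ is $f$, hence it equals $h$ by Proposition \ref{P:weak}. Taking interior normal derivatives on $\partial D$ gives
\[
(\kappa-1)^{-1}\psi+(\tfrac12I+\Kc_D^*)\psi=\partial_{\nu,i}h|_{\partial D},
\]
which is \eqref{E:psi}. That equation has only one solution by Theorem \ref{T:spec} (i), since $|\kappa+1|>|\kappa-1|$.

Finally, if $\Sc_D\psi'$ is harmonic in $\Omega$, then by \eqref{E:weak} $\psi'$ annihilates the traces on $\partial D$ of all $v\in H_0^1(\Omega)$. Multiplication by a cut-off function shows that these traces exhaust $\B(\partial D)$, so $\psi'=0$.
\end{proof}

\appendix

\section{Background proofs for Section \ref{S:traces}}\label{S:app}

Besides the Sobolev-Poincar\'e inequality on balls, we use three standard facts.
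\begin{enumerate}[(A)]
\item Every $w\in H^1_{\mathrm{loc}}(\R^n)$ has a quasi continuous representative $\widetilde w$, unique q.e., and $\int_{B(x,r)}|w-\widetilde w(x)|=o(r^n)$ as $r\to0$ for q.e.\ $x$ \cite[Sections 6.1 and 6.2]{AH}.
\item If $w_\ell\to w$ in $H^1(\R^n)$, then $\widetilde w_\ell\to\widetilde w$ q.e.\ along a subsequence \cite[Theorem 2.1.4]{FOT}.
\item If $U$ is open, $w\in H^1(\R^n)$ and $\widetilde w=0$ q.e.\ outside $U$, then $w$ lies in the $H^1$-closure of $C_c^\infty(U)$ \cite[Theorem 9.1.3]{AH}.
\end{enumerate}

That traces are well defined follows from (A) and a density property, as in \cite{Biegert}. The following weak form of the measure density theorem of Haj\l asz, Koskela and Tuominen \cite{HKT} suffices. We prove it by their device of halving the measure.

\begin{lemma}\label{L:dens}
Let $x\in\bd$ and $m(r):=|\Omega_j\cap B(x,r)|$. Then $\limsup_{r\to0}r^{-n}m(r)>0$.
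\end{lemma}

\begin{proof}
The function $m$ is continuous, nondecreasing and positive on $(0,\infty)$. Given $R\leq1$, choose radii $R=r_0>r_1>\dots$ with $m(r_\ell)=2^{-\ell}m(R)$; they tend to zero. For $\ell\geq1$ let $u$ be the radial function that equals $1$ on $B(x,r_{\ell+1})$, vanishes outside $B(x,r_\ell)$ and is affine in $|\cdot-x|$ in between. Its restriction to $\Omega_j$ has an extension $w$ with
\[
\|\nabla w\|_{L^2(\R^n)}\leq\sqrt2\,N_j\,\frac{m(r_\ell)^{1/2}}{r_\ell-r_{\ell+1}} .
\]
In $B:=B(x,R)$, each of the sets $\{w=0\}$ and $\{w=1\}$ has measure at least $m(r_\ell)/2$. On one of them $w$ differs from its mean $w_B$ by at least $\frac12$. With $\theta:=\frac1{3n}$ and $\frac1q:=\frac12-\theta$, the Sobolev-Poincar\'e inequality gives
\[
m(r_\ell)^{1/2-\theta}\leq C\|w-w_B\|_{L^q(B)}\leq CR^{1-n\theta}\frac{m(r_\ell)^{1/2}}{r_\ell-r_{\ell+1}},
\]
where the constants depend only on $n$ and $N_j$. Solving for $r_\ell-r_{\ell+1}$ and summing over $\ell\geq1$, we obtain $r_1\leq CR\,(R^{-n}m(R))^\theta$.

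If $m(R)=o(R^n)$, then $r_1\leq R/4$, and hence $m(R/4)\geq m(R)/2$, for all small $R$. Iteration gives $m(4^{-\ell}R)\geq2^{-\ell}m(R)$, which contradicts $m(r)\leq Cr^n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:trace}]
If $k=1$, put $\chi:=1$. If $k=0$, fix a ball $B\supset\overline\Omega$ and $\chi\in C_c^\infty(B)$ with $\chi=1$ near $\overline\Omega$.

(i) The difference of two extensions of $u$ has a representative $w$ vanishing on $\Omega_j$. By (A), for q.e.\ $x\in\bd$,
\[
|\widetilde w(x)|\,m(r)\leq\int_{B(x,r)}|w-\widetilde w(x)|=o(r^n),
\]
so $\widetilde w(x)=0$ by Lemma \ref{L:dens}. Thus $\Tr_j$ is well defined. It is clearly linear and onto. If $u_\ell\to u$, then $\chi E_ju_\ell\to\chi E_ju$ in $H^1(\R^n)$; for $k=0$ take representatives with mean zero on $B$ and use Poincar\'e's inequality. By (B), the property of being q.e.\ zero, respectively q.e.\ constant, on $\bd$ passes to the limit. So the kernel is closed.

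For (ii) and (iii), note that (C) with $U=\R^n\setminus\bd$ has the following consequence:
\begin{equation}\label{E:cut}
z\in H^1(\R^n),\ \widetilde z=0\text{ q.e.\ on }\bd\quad\Longrightarrow\quad\mathbf 1_{\Omega_j}z\in\overline{C_c^\infty(\Omega_j)}\subset H^1(\R^n).
\end{equation}

(ii) Elements of $H(\R^n)$ have no trace jump, by definition. Conversely, if $\jump{\Tr u}=0$, choose representatives $w_j$ of $E_ju_j$ that agree q.e.\ on $\bd$. By \eqref{E:cut}, $w_e+\mathbf 1_\Omega\chi(w_i-w_e)$ belongs to $H(\R^n)$, and it extends both $u_i$ and $u_e$.

Since $\mathbf 1_\Omega$ is not a.e.\ constant, there is $\eta\in C_c^\infty(\R^n)$ with $\int_\Omega\nabla\eta\neq0$. If $\B$ were $\{0\}$, the pair $(\eta|_\Omega,0)$ would be represented by a compactly supported $w\in H^1(\R^n)$ with $\int\nabla w\neq0$. This is impossible.

(iii) The inclusion follows on extending by zero. Let $u\in\ker\Tr_j$, and let $w$ be a representative of $E_ju$ vanishing q.e.\ on $\bd$. If $k=1$ or $j=i$, apply \eqref{E:cut} to $\chi w$. If $k=0$ and $n\leq2$, we may assume by truncation that $w$ is bounded. There are logarithmic cut-offs $0\leq\chi_\ell\leq1$ with compact supports, $\chi_\ell\to1$ pointwise and $\|\nabla\chi_\ell\|_{L^2}\to0$. Then $\chi_\ell w\to w$ in $\dot H^1(\R^n)$, and \eqref{E:cut} applies to each $\chi_\ell w$.
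\end{proof}

\end{document}
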